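\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\Jb}{\overline J}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Cohen-Macaulay criteria for singular loci of arrangements]{Cohen-Macaulay criteria for the singular locus of a hyperplane arrangement in $\mathbb P^n$}
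\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the Jacobian ideal of a hyperplane arrangement in $\PP^n$, and let $\Jb$ be the intersection of its height two primary components. Call a codimension two flat multiple if it lies on three or more hyperplanes. Migliore, Nagel and Schenck proved that $R/\Jb$ and $R/\sqrt J$ are Cohen-Macaulay if each hyperplane contains at most one multiple flat. We replace this by a necessary and sufficient condition for each of the two rings, valid for every arrangement.

In particular, both rings are Cohen-Macaulay as soon as the hyperplanes in each closed chain of multiple flats share a flat of codimension three. If each hyperplane contains at most two multiple flats, this combinatorial condition is also necessary for $R/\sqrt J$. Once three are allowed, the intersection lattice no longer decides the question. For graphic arrangements we give a complete combinatorial classification for both rings.
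\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field of characteristic zero and $R=k[x_0,\dots,x_n]$ with $n\ge 3$. Let $\A$ be an arrangement of $d\ge2$ hyperplanes in $\PP^n$. Choose an equation $\alpha_H$ for each $H\in\A$, and let $J$ be the Jacobian ideal of $F=\prod\alpha_H$. Two unmixed ideals describe the singular locus of $\A$: the radical $\sqrt J$, and the intersection $\Jb$ of the height two primary components of $J$. The aim of this paper is to determine when they are Cohen-Macaulay.

A {\em flat} is an intersection of hyperplanes of $\A$, and $L_i$ is the set of flats of codimension $i$. For a flat $X$, let $\p_X$ be its ideal, let $\A_X$ consist of the hyperplanes that contain it, and put $m_X=|\A_X|$. We call $X\in L_2$ {\em multiple} if $m_X\ge3$. These flats support the non-reduced components of $\Jb$.

The first main theorem of Migliore, Nagel and Schenck \cite{MNS} says that $R/\Jb$ and $R/\sqrt J$ are Cohen-Macaulay if no hyperplane of $\A$ contains two multiple flats. They asked what happens otherwise, and whether the answer depends only on the intersection lattice (\cite[\S 7]{MNS}, questions (3) and (4)). Migliore and Nagel carried the theorem over to hypersurface arrangements under the same hypothesis \cite{MN1}. In \cite{MN2} they linked $\Jb$ to a ``general residual,'' and showed that adding an almost generic hyperplane, through one codimension two flat, changes this residual by a basic double link. Thus that operation preserves the Cohen-Macaulayness of $R/\Jb$. The ideal $\sqrt J$ of a reflection arrangement was described by Drabkin and Seceleanu \cite{DS}.

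Our criteria use the bipartite {\em incidence graph} $\Gamma$. Its vertices are the hyperplanes and the multiple flats, and its edge set $\Phi$ consists of the pairs $(X,H)$ with $X$ multiple and $X\subset H$. Consider vectors $c\in k^\Phi$ such that
\begin{equation}\label{balance}
\sum_{X\subset H}c_{X,H}=0\qquad\text{for every }H\in\A .
\end{equation}
Such a vector is a {\em flow} if $\sum_{H\supset X}c_{X,H}=0$ for every multiple flat $X$. It is a {\em stress} if instead $\sum_{H\supset X}c_{X,H}\,\alpha_H=0$ for every multiple flat $X$. The flows form the cycle space $Z(\A)$ of $\Gamma$. The stresses form a space $K(\A)$, which records the dependencies among the linear relations coming from the multiple flats. With $\epsilon_{X,H}$ denoting the coordinate functions, we define graded modules
\[
T(\A)=\frac{R\otimes_k K(\A)^*}{\sum_{\Phi}\,(\alpha_H)\,\epsilon_{X,H}},
\qquad
P(\A)=\frac{R\otimes_k Z(\A)^*}{\sum_{\Phi}\,\big((\alpha_H)+\p_X^{m_X-2}\big)\,\epsilon_{X,H}} .
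\]
Fix a plane $\Pi\cong\PP^2$ that misses all flats of codimension three, and put $\delta(Q)=\dim_k Q/I_\Pi Q$ for a graded module $Q$. For the modules above this number is finite, and it is found by linear algebra in three variables. Our main result (Theorem \ref{criterion}) has no hypothesis on $\A$.

\medskip
\noindent{\bf Theorem A.} {\em For every hyperplane arrangement $\A$ in $\PP^n$,
\[
\delta(T(\A))\ \ge\sum_{Y\in L_3}\delta(T(\A_Y))
\qquad\text{and}\qquad
\delta(P(\A))\ \ge\sum_{Y\in L_3}\delta(P(\A_Y)).
\]
The first inequality is an equality if and only if $R/\Jb$ is Cohen-Macaulay. The second is an equality if and only if $R/\sqrt J$ is Cohen-Macaulay.}
\medskip

Often no computation is needed. A cycle of $\Gamma$ will always mean a cycle without repeated vertices. A cycle, flow or stress is {\em local} if the hyperplanes that occur in it contain a common flat of codimension three. A nonzero flow or stress is {\em minimal} if its support is minimal among nonzero flows or stresses, respectively. The next statement combines Theorems \ref{sufficient} and \ref{converse}.

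\medskip
\noindent{\bf Theorem B.} {\em Let $\A$ be a hyperplane arrangement in $\PP^n$.
\begin{itemize}
\item[(i)] If every minimal stress is local, then $R/\Jb$ is Cohen-Macaulay.
\item[(ii)] If every cycle of $\Gamma$ is local, then $R/\sqrt J$ and $R/\Jb$ are Cohen-Macaulay.
\item[(iii)] Suppose that each hyperplane contains at most two multiple flats. Then $R/\Jb$ is Cohen-Macaulay if and only if every minimal stress is local, and $R/\sqrt J$ is Cohen-Macaulay if and only if every cycle of $\Gamma$ is local.
\end{itemize}}
\medskip

In $\PP^3$, a cycle is a closed chain of multiple lines in which the consecutive pairs span distinct planes of $\A$. It is local when the lines are concurrent. The hypothesis of \cite{MNS} forbids even one link of such a chain. Part (ii) allows a plane to contain any number of multiple lines, and it allows all open chains and all concurrent closed chains. Parts (i) and (ii) also hold for the hypersurface arrangements of \cite{MN1} (Corollary \ref{hypersurfaces}). Along with $\sqrt J$ we treat the ideals $\bigcap\p_X^{b_X}$ considered in \cite{MNS}, in the range $b_X\le m_X-1$.

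For the arrangement of a graph $G$, both rings are Cohen-Macaulay if the triangles of $G$ are edge-disjoint \cite[Corollary 5.1]{MNS}. In \S\ref{graphic} we settle all graphs. Let $\widetilde G$ be obtained from $G$ by splitting each vertex $v$ into one vertex for each connected component of the graph induced on the neighbors of $v$.

\medskip
\noindent{\bf Theorem C.} {\em Let $\A$ be the arrangement of a graph $G$. Then $R/\sqrt J$ is Cohen-Macaulay if and only if $\widetilde G$ is chordal. The ring $R/\Jb$ is Cohen-Macaulay if and only if, for every induced subgraph of $G$, the clique complex has no homology over $k$ in degrees $\ge2$.}
\medskip

Examples show that these statements are sharp in several respects.
\begin{itemize}
\item {\em Can ``two'' be replaced by ``three'' in Theorem B(iii)?} No. With three multiple lines on a plane, the Cohen-Macaulayness of $R/\sqrt J$ is not determined by the intersection lattice (Example \ref{pascal}). So Theorem A has no purely combinatorial substitute.
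\item {\em Can the stress condition in Theorem B(iii) be read off from the lattice?} No (Example~\ref{petersen}).
\item {\em Are the non-Cohen-Macaulay examples with eight and nine planes found in \cite{MNS} the smallest ones?} Yes (Corollary \ref{small}).
\end{itemize}

Instead of building up the schemes by liaison, we use two four-term exact sequences that end in $T(\A)$ and $P(\A)$. The module $T(\A)$ is not new. It is the module $D_3(\A)$ of Brandt and Terao \cite{BT}, which also occurs in DiPasquale's homological criterion for freeness \cite{D2}. Here we show that it controls $\Jb$, and we construct its counterpart for $\sqrt J$. The second half of Theorem C is closely related to a theorem of Abe and Murai \cite{AM}; see Remark \ref{AMremark}. In \S\ref{rao} we compute the Hartshorne-Rao modules for $n=3$, and \S\ref{open} lists some open questions.

\section{Tools}

Projective dimension is always taken over $R$, and the zero ring counts as Cohen-Macaulay. We refer to \cite{BH} for standard commutative algebra.

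\begin{notation}
For $X\in L_2$, let $F_X=\prod_{H\supset X}\alpha_H$ and let $J_X$ be the Jacobian ideal of $F_X$. An {\em exponent vector} is a family of integers $b=(b_X)_{X\in L_2}$ with $0\le b_X\le m_X-1$, and with $b_X=1$ whenever $m_X=2$. Put
\[
I_b=\bigcap_{X\in L_2}\p_X^{b_X},\qquad
P_b(\A)=\frac{R\otimes_k Z(\A)^*}{\sum_{\Phi}\big((\alpha_H)+\p_X^{m_X-1-b_X}\big)\epsilon_{X,H}} .
\]
If all $b_X$ equal $1$, then $I_b=\sqrt J$ and $P_b=P$. We omit $\A$ from the notation when it is understood.
\end{notation}

\begin{notation}
Let $A=R/(F)$, viewed as a subring of $B=\bigoplus_{H\in\A}R/(\alpha_H)$, and let $e_H$ be the unit of the summand indexed by $H$. Write $A_X\subset B_X$ for the corresponding rings of $\A_X$. For $X\in L_2$ put
\[
N_X=B_X\Big/\Big\langle\sum_{H\supset X}\alpha_H(\xi)e_H:\xi\in k^{n+1}\Big\rangle,\qquad
W_X=B_X\big/\big(A_X+\p_X^{m_X-1-b_X}B_X\big).
\]
Both modules vanish if $m_X=2$.

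Write $\p_X=(u,v)$. A module is {\em extended from $X$} if it is obtained by extension of scalars from a graded $k[u,v]$-module of finite length. Such a module has a filtration whose quotients are shifts of $R/\p_X$. So it has projective dimension at most two, and no associated prime other than $\p_X$.
\end{notation}

The first lemma is known (see \cite[Proposition 4.1]{MN1} for (i) and \cite{BTX} for the decomposition in (ii)). We include the short proof.

\begin{lemma}\label{basic}
Let $\mathfrak c=(F/\alpha_H: H\in\A)$.
\begin{itemize}
\item[(i)] $\Jb=\bigcap_{X\in L_2}J_X$, and $J_X$ is $\p_X$-primary.
\item[(ii)] The map $e_H\mapsto F/\alpha_H$ is an isomorphism $B\to(\mathfrak c/(F))(d-1)$, and $\mathfrak c=\bigcap_{X\in L_2}\p_X^{m_X-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The minimal primes of both $J$ and $\mathfrak c$ are the $\p_X$ with $X\in L_2$. The partial derivatives of the squarefree binary form $F_X$ are coprime, so $J_X$ is $\p_X$-primary. Euler's formula gives $F\in J$ and $F_X\in J_X$. Since $F/F_X$ is a unit at $\p_X$, the product rule now shows that $J$ and $J_X$ agree there. This proves (i).

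If $\sum g_HF/\alpha_H\in(F)$, then reduction modulo $\alpha_H$ shows that $\alpha_H$ divides $g_H$. This gives the isomorphism. Hence $\pd\mathfrak c\le1$, and $\mathfrak c$ is unmixed. At $\p_X$ it is generated by the $F_X/\alpha_H$ with $H\supset X$. These are $m_X$ independent binary forms of degree $m_X-1$, so they generate $\p_X^{m_X-1}$.
\end{proof}

In the next two propositions the middle map is induced by the projections $B\to B_X$.

\begin{proposition}\label{seqT}
Each $N_X$ is extended from $X$, and there is an exact sequence
\[
0\to(\Jb/(F))(d-1)\to B\to\bigoplus_{X\in L_2}N_X\to T\to0 .
\]
\end{proposition}

\begin{proof}
The isomorphism of Lemma \ref{basic}(ii) for $\A_X$ sends $\sum\alpha_H(\xi)e_H$ to the derivative of $F_X$ in the direction $\xi$. Thus $N_X$ is a shift of $\p_X^{m_X-1}/J_X$, which is extended from $X$. Lemma \ref{basic} also gives $\Jb\subset\mathfrak c$. Let $g=\sum g_HF/\alpha_H$ be an element of $\mathfrak c$. Since $F_X\in J_X$, we have
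\[
g\equiv\frac F{F_X}\sum_{H\supset X}g_H\frac{F_X}{\alpha_H}\pmod{J_X}.
\]
As $F/F_X\notin\p_X$, it follows that $g\in J_X$ if and only if $\sum g_He_H$ maps to zero in $N_X$. This identifies the kernel.

The cokernel has one generator for each $(X,H)\in\Phi$, killed by $\alpha_H$. Its other relations are the linear equations that define $K\subset k^\Phi$. So it is $T$.
\end{proof}

\begin{proposition}\label{seqP}
Each $W_X$ is extended from $X$, and there is an exact sequence
\[
0\to\Hom_A(I_b/(F),A)\to B\to\bigoplus_{X\in L_2}W_X\to P_b\to0 .
\]
\end{proposition}

\begin{proof}
Fix $X$, and put $m=m_X$ and $E=B_X/A_X$. We claim that $E$ is extended from $X$ and that
\begin{equation}\label{ann}
(0:_E\p_X^{\,j})=\p_X^{m-1-j}E\qquad\text{for }0\le j\le m-1 .
\end{equation}
By flatness we may work over $k[u,v]$. There $E$ is generated in degree $0$, and $\dim E_i=\max(m-1-i,0)$ for $i\ge0$. Since $B_X$ has no socle, the socle of $E$ embeds in $\Ext^1_{k[u,v]}(k,A_X)\cong k$. So the socle is $E_{m-2}$, and every nonzero element of $E_i$ has a nonzero multiple in degree $m-2$. Such an element is therefore killed by $(u,v)^j$ exactly when $i\ge m-1-j$. This proves the claim, and shows that $W_X$ is extended from $X$.

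We have $\mathfrak c\subset I_b$, so $I_b/(F)$ contains a non-zerodivisor of $A$. Hence $\Hom_A(I_b/(F),A)$ is the set of elements $\beta$ in the total quotient ring of $A$ with $\beta I_b\subset A$. For such a $\beta$, the element $\beta F/\alpha_H$ of $A$ vanishes on all hyperplanes other than $H$, so it is a polynomial multiple of $F/\alpha_H$. This holds for all $H$, and so $\beta\in B$.

The module $B/A$ is killed by $\mathfrak c$ and has projective dimension at most two. Its associated primes are therefore among the $\p_X$ with $X\in L_2$, and at $\p_X$ it agrees with $B_X/A_X$. Thus $\beta\in B$ satisfies $\beta I_b\subset A$ if and only if, for each $X$, its image in $B_X/A_X$ is killed by $\p_X^{b_X}$. By \eqref{ann} this says that $\beta$ maps to zero in each $W_X$. The cokernel is identified as in Proposition \ref{seqT}, now with the equations that define $Z$.
\end{proof}

\begin{corollary}\label{pd3}
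The ring $R/\Jb$ is Cohen-Macaulay if and only if $\pd T\le3$. The ring $R/I_b$ is Cohen-Macaulay if and only if $\pd P_b\le3$.
\end{corollary}

\begin{proof}
In both sequences the middle terms have projective dimension at most one and two, respectively. So the last term has projective dimension at most three if and only if the first has projective dimension at most one. The latter means that the first term is a maximal Cohen-Macaulay $A$-module.

For $I=\Jb$ or $I=I_b$, the ring $R/I$ is Cohen-Macaulay if and only if $\pd I/(F)\le1$. This settles the case of $\Jb$. The ring $A$ is Gorenstein, and $I_b/(F)$ is either $A$ or an unmixed ideal of height one, so it is reflexive. Duals of maximal Cohen-Macaulay $A$-modules are maximal Cohen-Macaulay \cite[Theorem 3.3.10]{BH}. Hence $I_b/(F)$ has this property if and only if its dual does.
\end{proof}

For $Y\in L_3$, the stresses and flows of $\A_Y$ are those of $\A$ that are supported on the edges $(X,H)$ with $X\supset Y$. So if $Q$ stands for $T$ or $P_b$, then $Q(\A_Y)$ is the quotient of $Q(\A)$ by the $\epsilon_{X,H}$ with $X\not\supset Y$. We obtain a map
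\[
\pi_Q:Q(\A)\longrightarrow\bigoplus_{Y\in L_3}Q(\A_Y).
\]

\begin{lemma}\label{localize}
The support of $Q(\A)$ lies in the union of the flats $Y\in L_3$, and $Q(\A)\to Q(\A_Y)$ is an isomorphism at $\p_Y$.
\end{lemma}

\begin{proof}
Let $\p$ be a prime. If $\p_X\not\subset\p$, then $N_X$ and $W_X$ vanish at $\p$, and hence so do the generators $\epsilon_{X,H}$. Taking $\p=\p_Y$ gives the second statement. If $\p$ contains no $\p_Y$ with $Y\in L_3$, then it contains at most one $\p_X$ with $X\in L_2$. The relations $\sum_{X\subset H}\epsilon_{X,H}=0$ then kill the remaining generators.
\end{proof}

\section{Necessary and sufficient conditions for the top dimensional part and the radical to be Cohen-Macaulay}

We start with the general criterion.

\begin{theorem}\label{criterion}
Let $\A$ be any hyperplane arrangement in $\PP^n$, and let $(I,Q)$ be either $(\Jb,T)$ or $(I_b,P_b)$. Then
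\begin{equation}\label{ineq}
\delta(Q(\A))\ge\sum_{Y\in L_3}\delta(Q(\A_Y)),
\end{equation}
and the following are equivalent:
\begin{itemize}
\item[(i)] $R/I$ is Cohen-Macaulay;
\item[(ii)] $Q(\A)$ is zero or Cohen-Macaulay of codimension three;
\item[(iii)] equality holds in \eqref{ineq}.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{localize}, the module $Q=Q(\A)$ has codimension at least three. So (i) and (ii) are equivalent by Corollary \ref{pd3}. The lemma also shows that $\delta(Q)$ is finite.

Write $I_\Pi=(\ell_1,\dots,\ell_{n-2})$. For $Y\in L_3$, let $S$ be the subring generated by the linear forms in $\p_Y$. Since $\Pi$ misses $Y$, we have $R=S[\ell_1,\dots,\ell_{n-2}]$. The presentation of $Q(\A_Y)$ has entries in $S$, so $Q(\A_Y)=Q'\otimes_SR$ for an $S$-module $Q'$, which has finite length by Lemma \ref{localize}. Therefore
\[
\delta(Q(\A_Y))=\dim_kQ'=\operatorname{length}Q(\A_Y)_{\p_Y}=\operatorname{length}Q_{\p_Y}.
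\]

If all these lengths vanish, then $Q$ has codimension greater than three. In that case (ii) and (iii) both say that $Q=0$, the latter by Nakayama's lemma. Otherwise $Q$ has dimension $n-2$, the right side of \eqref{ineq} is its multiplicity, and $\ell_1,\dots,\ell_{n-2}$ is a linear system of parameters for it. The length of a graded module modulo a linear system of parameters is at least its multiplicity, with equality exactly when the module is Cohen-Macaulay \cite[\S 4.7]{BH}.
\end{proof}

\begin{corollary}\label{necessary}
If $R/\Jb$ is Cohen-Macaulay, then every stress is a sum of local stresses. If $R/\sqrt J$ is Cohen-Macaulay, then every flow is a sum of local flows.
\end{corollary}

\begin{proof}
Let $Q$ be $T$ or $P$, accordingly. By Theorem \ref{criterion}(ii) and Lemma \ref{localize}, the associated primes of $Q$ are among the $\p_Y$, and $\ker\pi_Q$ vanishes at these primes. So $\pi_Q$ is injective. In degree zero it is dual to the sum map $\bigoplus K(\A_Y)\to K(\A)$, respectively $\bigoplus Z(\A_Y)\to Z(\A)$.
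\end{proof}

A slightly stronger condition is sufficient.

\begin{theorem}\label{sufficient}
Let $\A$ be a hyperplane arrangement in $\PP^n$.
\begin{itemize}
\item[(i)] If every minimal stress is local, then $R/\Jb$ is Cohen-Macaulay.
\item[(ii)] If every cycle of $\Gamma$ is local, then $R/\Jb$, $R/\sqrt J$ and all the rings $R/I_b$ are Cohen-Macaulay.
\end{itemize}
\end{theorem}

\begin{proof}
Let $(U,Q)$ be $(K,T)$ in case (i), and $(Z,P_b)$ in case (ii). The supports of the minimal flows are the cycles of $\Gamma$. So in both cases we assume that all minimal vectors of $U$ are local.

The minimal vectors span $U$, and their supports are the circuits of a matroid on $\Phi$. Being equal or lying in a common circuit is an equivalence relation \cite[\S 4.1]{Ox}. Let $\Phi_1,\dots,\Phi_s$ be its classes. Then $U=\bigoplus U_i$, where $U_i=U\cap k^{\Phi_i}$.

\medskip
\underline{Claim}: {\em If $U_i\ne0$, then the flats that occur in $\Phi_i$ contain a common flat $Y_i\in L_3$.}
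\medskip

In the projective space of linear forms, a hyperplane $H$ is a point and a flat $X\in L_2$ is a line. Any two distinct edges of $\Phi_i$ lie in the support of a local vector, so the lines that occur in $\Phi_i$ are pairwise coplanar. Hence they are all concurrent or all coplanar. The support of a nonzero flow or stress has no vertex of degree one, so $\Phi_i$ contains a cycle. A line of this cycle meets its two neighboring lines in two different points, so the lines are not concurrent. They therefore lie in the plane spanned by two of them. This plane corresponds to a flat $Y_i\in L_3$, which proves the claim.

If $(X,H)\in\Phi_i$, then $\epsilon_{X,H}$ vanishes on $U_j$ for $j\ne i$. So the presentation of $Q$ splits, and $Q=\bigoplus Q_i$ with $Q_i$ generated by $U_i^*$. By the claim, each nonzero $Q_i$ is obtained by flat extension from a module over a polynomial ring in three variables, namely the ring generated by the linear forms in $\p_{Y_i}$. Hilbert's syzygy theorem gives $\pd Q_i\le3$. Corollary \ref{pd3} now proves (i), and it proves (ii) for the ideals $I_b$.

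It remains to see that the hypothesis of (ii) implies that of (i). A vector $c$ is a stress if and only if $(c_{X,H}\,\alpha_H(\xi))$ is a flow for every $\xi\in k^{n+1}$. Take the classes $\Phi_i$ for $U=Z$. The restriction of a flow to $\Phi_i$ is a flow, so the restriction of a stress to $\Phi_i$ is a stress. A minimal stress is thus supported in a single class $\Phi_i$, and this class has $U_i\ne0$. By the claim, the stress is local.
\end{proof}

\begin{remark}
By \eqref{balance}, a hyperplane that contains at most one multiple flat occurs in no flow and in no stress. So the arrangements in the theorem of \cite{MNS} have $Z=K=0$. Likewise $K=0$ for every arrangement built by successively adding hyperplanes that contain at most one existing flat of codimension two.
\end{remark}

We next show that Theorem \ref{sufficient} is an equivalence in the first case beyond \cite{MNS}.

\begin{theorem}\label{converse}
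Assume that each hyperplane of $\A$ contains at most two multiple flats, or else that $\Gamma$ has no local cycle. Then $R/\Jb$ is Cohen-Macaulay if and only if every minimal stress is local, and $R/\sqrt J$ is Cohen-Macaulay if and only if every cycle of $\Gamma$ is local.
\end{theorem}

\begin{proof}
Only necessity is left to prove. Let $U$ be $K$ or $Z$, and suppose that the corresponding ring is Cohen-Macaulay. By Corollary \ref{necessary}, $U(\A)=\sum_YU(\A_Y)$. If $\Gamma$ has no local cycle, this sum is zero and we are done.

Now assume the first hypothesis. A hyperplane that occurs in a vector of $U(\A_Y)$ contains two multiple flats $X,X'\supset Y$, by \eqref{balance}. These are its only multiple flats, so the hyperplane determines $Y=X\cap X'$. Hence vectors of $U(\A_Y)$ for different $Y$ have disjoint supports. A minimal vector of $U(\A)$ therefore lies in a single $U(\A_Y)$.
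\end{proof}

\begin{corollary}\label{small}
If $d\le7$, then $R/\sqrt J$ is Cohen-Macaulay. If $d\le8$, then $R/\Jb$ is Cohen-Macaulay.
\end{corollary}

\begin{proof}
We again view hyperplanes as points and multiple flats as lines. Suppose that some cycle is not local. Two consecutive lines of it span a plane $\Lambda$, which contains at least five points of $\A$. Some point of the cycle lies off $\Lambda$, and each of its two lines has a further point off $\Lambda$. So $d\ge8$.

Now suppose that $d\le8$ and that some nonzero stress is not local. In its support, each point is on at least two lines and each line has at least three points. The same count, made within the support, gives exactly three points off $\Lambda$ and exactly five in $\Lambda$. These five lie on two lines of the support, and no other line contains three of them. A line of the support that is not in $\Lambda$ joins two of the three outer points. So there are at most three such lines, and each meets $\Lambda$ once. But four of the five points in $\Lambda$ need a second line, a contradiction. Both statements now follow from Theorem \ref{sufficient}.
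\end{proof}

Finally we turn to the setting of \cite{MN1}. Let $k$ be algebraically closed and let $F=f_1\cdots f_s$, with $s\ge2$, where any two of the forms $f_i$ meet in a smooth complete intersection of codimension two. These intersections play the role of the flats in $L_2$. Define $\Gamma$, flows and stresses as before, with the $f_i$ in place of the $\alpha_H$. Call a cycle or a nonzero stress local if the forms that occur in it span a vector space of dimension three.

\begin{corollary}\label{hypersurfaces}
In this setting, $R/\Jb$ is Cohen-Macaulay if every minimal stress is local. If every cycle is local, then both $R/\Jb$ and $R/\sqrt{\Jb}$ are Cohen-Macaulay.
\end{corollary}

\begin{proof}
We check the facts on which the earlier proofs rest. Each $\p_X=(f_i,f_j)$ is prime, since a smooth complete intersection of positive dimension is connected. So any two factors of $F$ that lie in $\p_X$ generate it. If there are three or more such factors, then comparing degrees of minimal generators shows that they have equal degree and lie in a pencil. In all cases $F_X=\Psi(f_i,f_j)$ for a squarefree binary form $\Psi(u,v)$.

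The singular locus of $f_i$ misses the hypersurface $f_j=0$, so it is finite. Hence $f_i$ is irreducible, and the height two primes containing $J$ are the $\p_X$. The gradients of $f_i$ and $f_j$ are independent along $X$. By the chain rule, the $\p_X$-primary component of $J$ is therefore the complete intersection $(\Psi_u(f_i,f_j),\Psi_v(f_i,f_j))$, which takes the place of $J_X$. Since $R$ is flat over $k[f_i,f_j]$, the statements about a single flat that we proved over $k[u,v]$ extend to $R$. So Lemma \ref{basic} through Corollary \ref{pd3} hold with the same proofs, apart from the degree shifts.

The forms in a connected subgraph of $\Gamma$ have a common degree, and the claim in the proof of Theorem \ref{sufficient} is proved in the projective space of forms of that degree. Three linearly independent factors of that degree form a regular sequence, because two of them generate a prime ideal. So $R$ is flat over the polynomial ring that they generate, and the rest of that proof applies.
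\end{proof}

\section{Illustrative examples}

We first recover by hand two examples that were found by computer in \cite[Example 4.3]{MNS}. They show that Corollary \ref{small} is sharp.

\begin{example}\label{grid}
Consider the nine planes in $\PP^3$ given by the entries of
\[
\begin{pmatrix}x&y&-x-y\\ w&z&-w-z\\ -x-w&-y-z&x+y+z+w\end{pmatrix}.
\]
The multiple lines correspond to the rows and the columns, so each plane contains two of them. Every row and column sums to zero. Up to a scalar there is one stress, with value $1$ on the edges of the rows and $-1$ on the edges of the columns. It is not local, so $R/\Jb$ is not Cohen-Macaulay. Here $T=k$.

Now delete the plane $x+y+z+w$. No nonzero stress remains, and $\Gamma$ has a single cycle, through the planes $x,y,z,w$. So $R/\Jb$ is Cohen-Macaulay and $R/\sqrt J$ is not. Here $P=k$.
\end{example}

By Theorem \ref{converse}, the lattice decides whether $R/\sqrt J$ is Cohen-Macaulay as long as each hyperplane contains at most two multiple flats. The next example shows that two is the exact threshold. It depends on a hidden collinearity, in the spirit of Ziegler's pair of line arrangements~\cite{Z}.

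\begin{example}\label{pascal}
{\em There are two arrangements of $14$ planes in $\PP^3$ with isomorphic intersection lattices, and with at most three multiple lines on each plane, such that $R/\sqrt J$ is Cohen-Macaulay for exactly one of them.}

For distinct $s_1,\dots,s_4\in k$, begin with the eight planes
\[
p_i=x-iy\quad(1\le i\le3),\qquad q_j=z-s_jy\quad(1\le j\le4),\qquad w .
\]
Their lattice does not depend on $s$. Add, one at a time, a general plane through each of the six lines $X_i=V(p_i,q_i)$ and $X_i'=V(p_i,w)$, where $1\le i\le3$. A general plane through a line contains an existing flat only if the line does. So the lattice of the resulting arrangement does not depend on $s$ either. The multiple lines are the triple lines $X_i$, $X_i'$ and $V(x,y)$, and the quadruple line $V(y,z)$. No plane contains more than three of them.

The space $Z^*$ is spanned by $u_i=\epsilon_{X_i,p_i}$ and $v_i=\epsilon_{X_i',p_i}$, subject to $\sum u_i=\sum v_i=0$. The edge joining $V(y,z)$ to $q_i$ has coordinate $u_i$, and the edge joining $V(x,y)$ to $p_i$ has coordinate $-u_i-v_i$. Hence
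\[
P=(U\oplus U')/\langle\, yu_i+yv_i:1\le i\le3\,\rangle,
\]
where
\[
U=\Big(\bigoplus_{i=1}^3R/(p_i,q_i,y^2)\,u_i\Big)\Big/\Big\langle\sum u_i\Big\rangle,\qquad
U'=\Big(\bigoplus_{i=1}^3R/(p_i,w)\,v_i\Big)\Big/\Big\langle\sum v_i\Big\rangle .
\]
Multiplying $\sum u_i$ by $y$, $x$ and $z$, we see that the linear relations among $yu_1,yu_2,yu_3$ in $U$ are spanned by $(1,1,1)$, $(1,2,3)$ and $(s_1,s_2,s_3)$. Those among $yv_1,yv_2,yv_3$ in $U'$ are spanned by $(1,1,1)$ and $(1,2,3)$.

Take $s=(1,2,4,3)$. Then $yu_i=0$ for all $i$, so $P\cong(R/(x,y,z))^2\oplus(R/(x,y,w))^2$. Thus $R/\sqrt J$ is Cohen-Macaulay.

Take $s=(1,2,3,4)$. Then $(yu_i)=(\sigma,-2\sigma,\sigma)$ and $(yv_i)=(\sigma',-2\sigma',\sigma')$ for nonzero elements $\sigma\in U$ and $\sigma'\in U'$ of degree one. The element $\sigma$ is killed by $p_i$ and $q_i$ for all $i\le3$, hence by $x,y,z$. Similarly $\sigma'$ is killed by $x,y,w$. In $P=(U\oplus U')/\langle\sigma+\sigma'\rangle$, the nonzero element $\sigma=-\sigma'$ is killed by all four variables. So $\pd P=4$, and $R/\sqrt J$ is not Cohen-Macaulay.

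In both cases every flow is a sum of local flows, so the converse of Corollary \ref{necessary} fails.
\end{example}

For $\Jb$ the stresses are already needed in the situation of Theorem \ref{converse}.

\begin{example}\label{petersen}
{\em There are two arrangements of $15$ planes in $\PP^3$ with isomorphic intersection lattices, and with exactly two multiple lines on each plane, such that $R/\Jb$ is Cohen-Macaulay for exactly one of them.}

Orient the Petersen graph, and take coordinates $z_e$ on $k^{15}$ indexed by its edges. For a vertex $v$, let $\partial_v=\sum_{e\ni v}\pm z_e$ be the corresponding row of the incidence matrix. The only relation among these ten forms is $\sum\partial_v=0$, and their common kernel $E$ has dimension six. Choose general linear forms $\lambda,\mu$ on $k^{15}$. Write $\lambda=\sum\eta_v$, where $\eta_v$ involves only the edges at $v$. Fix a vertex $v_0$, and for $t\in k$ let $E_t$ be the common kernel of
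\[
\lambda,\qquad\mu,\qquad\partial_v+t\eta_v\quad(v\ne v_0).
\]
These eleven forms are independent for $t=0$, hence also for general $t$. Since $\sum_v(\partial_v+t\eta_v)=t\lambda$, all ten forms $\partial_v+t\eta_v$ vanish on $E_t$. Let $\A_t$ be cut out by the $z_e$ in $\PP(E_t)\cong\PP^3$.

The space $E_0$ is a general four-dimensional subspace of $E$. So a set of at most four of the $z_e$ is dependent on $E_0$ if and only if it is dependent on $E$, that is, if and only if it contains an edge cut. The Petersen graph has girth five, so a set of $r\le5$ vertices spans a forest or a pentagon. It is left by at least $r+2$ edges in the first case and by five in the second. Hence the cuts with at most four edges are those around one vertex or around two adjacent vertices.

For general $t$, these cuts remain dependent because of the relations $\partial_v+t\eta_v$, and the independent sets remain independent. So $\A_0$ and $\A_t$ have the same lattice. There are ten multiple lines, one triple line for each vertex, and each plane contains two of them.

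A stress of $\A_t$ is the same as a linear relation among the ten forms $\partial_v+t\eta_v$ on $k^{15}$. For general $t$ there is none, since their span contains $\lambda$ and so has dimension ten. For $t=0$ there is exactly one up to a scalar. It involves all $15$ planes, so it is not local. By Theorem \ref{converse}, $R/\Jb$ is Cohen-Macaulay for general $t$ but not for $t=0$.
\end{example}

\section{Graphic arrangements}\label{graphic}

Let $G$ be a simple graph on the vertices $0,\dots,n$, and let $\A$ consist of the hyperplanes $x_u=x_v$ for the edges $uv$ of $G$. The multiple flats correspond to the triangles, and all have $m_X=3$. Let $\Delta$ be the clique complex of $G$, let $\Delta_U$ be its restriction to a vertex set $U$, and let $N(v)$ be the set of neighbors of $v$. For a clique $\sigma$ put $\p_\sigma=(x_u-x_v:u,v\in\sigma)$. Homology has coefficients in $k$.

The graph $\widetilde G$ has as vertices the pairs $(v,\gamma)$, where $\gamma$ is a connected component of the graph induced on $N(v)$. Each edge $uv$ of $G$ gives one edge of $\widetilde G$, joining $(u,\gamma)$ to $(v,\gamma')$ where $v\in\gamma$ and $u\in\gamma'$. Every clique of $G$ with at least two vertices lifts to a unique clique of $\widetilde G$, and all cliques of $\widetilde G$ with at least two vertices arise in this way. In particular, the neighbors of $(v,\gamma)$ induce a graph isomorphic to $\gamma$.

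\begin{theorem}\label{graphthm}
For the arrangement of a graph $G$:
\begin{itemize}
\item[(i)] $R/\Jb$ is Cohen-Macaulay if and only if $H_i(\Delta_U)=0$ for all $i\ge2$ and all $U$;
\item[(ii)] $R/\sqrt J$ is Cohen-Macaulay if and only if $\widetilde G$ is chordal.
\end{itemize}
\end{theorem}

Both parts use the following construction. Let $C$ be a chain complex of finite-dimensional vector spaces, with $C_i=\bigoplus C_\sigma$ summed over the cliques with $i+1$ vertices, and with $\partial C_\sigma\subset\bigoplus_{\tau\subset\sigma}C_\tau$. Let $C(U)$ be the subcomplex given by the cliques $\sigma\subset U$. The dual of $\partial$ and the projections $R/\p_\tau\to R/\p_\sigma$ define a cochain complex with terms
\[
\mathcal C^i=\bigoplus_{|\sigma|=i+1}C_\sigma^*\otimes_kR/\p_\sigma .
\]
For the simplicial chain complex of $\Delta$ this is DiPasquale's complex \cite{D1}. The next proof combines a decomposition in the style of Hochster's formula with an acyclicity argument like the one in \cite{SS} and \cite{D2}.

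\begin{lemma}\label{acyclic}
Assume that $H_i(C(U))=0$ whenever $i\ge2$ and $|U|\le i+2$. Then $\coker(\mathcal C^1\to\mathcal C^2)$ has projective dimension at most three if and only if $H_i(C(U))=0$ for all $i\ge2$ and all $U$.
\end{lemma}

\begin{proof}
Introduce a variable $t$ and put $y_v=x_v-t$. Then
\[
R/\p_\sigma\cong R[t]/(y_v:v\in\sigma)=k[t,y_v:v\notin\sigma],
\]
and the projections set variables equal to zero. So, as a complex of graded vector spaces, $\mathcal C$ is a direct sum indexed by the monomials $t^jy^a$. The summand of $t^jy^a$ is dual to $C(U)$, where $U=\{v:a_v=0\}$. Hence $H^i(\mathcal C)=0$ if and only if $H_i(C(U))=0$ for all $U$. For $i\ge2$, our assumption says that only monomials missing at least $i+3$ of the $y_v$ contribute to $H^i(\mathcal C)$. Such a monomial involves at most $(n+1)-(i+2)$ variables, counting $t$. Comparing Hilbert functions, we find that $H^i(\mathcal C)$ has codimension at least $i+2$ over $R$.

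Put $Q^i=\coker(\mathcal C^{i-1}\to\mathcal C^i)$. We have $\pd\mathcal C^{i+1}\le i+1$, and there are exact sequences
\[
0\to H^i(\mathcal C)\to Q^i\to\mathcal C^{i+1}\to Q^{i+1}\to0 .
\]
If $H^i(\mathcal C)=0$ for all $i\ge2$, then descending induction gives $\pd Q^i\le i+1$ for all $i\ge2$. Conversely, suppose that $\pd Q^i\le i+1$ for some $i\ge2$. Then the associated primes of $Q^i$ have height at most $i+1$, so its submodule $H^i(\mathcal C)$ is zero. The sequence then gives $\pd Q^{i+1}\le i+2$. Ascending induction from $i=2$ finishes the proof.
\end{proof}

We also need two standard facts about clique complexes. Both follow from the isomorphism
\begin{equation}\label{link}
H_i(\Delta_U,\Delta_{U\setminus v})\cong\widetilde H_{i-1}(\Delta_{U\cap N(v)})\qquad(v\in U).
\end{equation}
\begin{itemize}
\item[(a)] {\em If $\widetilde H_i(\Delta_U)\ne0$, then $|U|\ge2i+2$.} Indeed, take $U$ minimal and $v\in U$. Then $|U\cap N(v)|\ge2i$ by induction on $i$, and $\Delta_U$ is not a cone with apex $v$.
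\item[(b)] {\em If $G$ is chordal, then $H_i(\Delta_U)=0$ for all $i\ge1$ and all $U$.} Indeed, every nonempty $U$ has a vertex whose neighbors in $U$ form a clique (possibly empty), and we can induct on $|U|$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{graphthm}]
(i) Let $C$ be the simplicial chain complex of $\Delta$, and give the oriented edge $[uv]$ the equation $x_v-x_u$. For the flat $X$ of a triangle $\sigma$, the one relation among its three equations is the boundary of $\sigma$. So $N_X\cong R/\p_\sigma$, and the middle map of Proposition \ref{seqT} is $\mathcal C^1\to\mathcal C^2$. By (a), Lemma \ref{acyclic} applies. Corollary \ref{pd3} gives the result.

(ii) The diagonal map $C(\Delta)\to\bigoplus_vC(\Delta,\Delta\setminus v)$ of simplicial chain complexes is injective. Let $D$ be its cokernel. Thus $D_\sigma$ is spanned by the classes $[\sigma]_v$ with $v\in\sigma$, subject to $\sum_{v\in\sigma}[\sigma]_v=0$. For a vertex this space is zero. For an edge it has the basis element $\theta_{uv}=[uv]_u=[vu]_v$, which is symmetric in $u$ and $v$. For a triangle,
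\[
\partial[uvw]_u=\theta_{uv}-\theta_{uw},
\]
so $\partial$ identifies $D_\sigma$ with the combinations of the three edges whose coefficients sum to zero. On the other hand, for $I_b=\sqrt J$ we have $W_X=(k^3/k(1,1,1))\otimes R/\p_\sigma$. Hence the middle map of Proposition \ref{seqP} is the map $\mathcal D^1\to\mathcal D^2$ associated to $D$, and its cokernel is $P$.

By \eqref{link} there are exact sequences
\begin{multline}\label{les}
H_i(\Delta_U)\to\bigoplus_{v\in U}\widetilde H_{i-1}(\Delta_{U\cap N(v)})\to H_i(D(U))\\
\to H_{i-1}(\Delta_U)\to\bigoplus_{v\in U}\widetilde H_{i-2}(\Delta_{U\cap N(v)}).
\end{multline}
Let $i\ge2$ and $|U|\le i+2$. By (a) and (b), both terms next to $H_i(D(U))$ vanish, unless $i=2$ and $U$ induces a $4$-cycle. In that case $D_2(U)=0$. So Lemma \ref{acyclic} applies, and $R/\sqrt J$ is Cohen-Macaulay if and only if
\begin{equation}\label{vanish}
H_i(D(U))=0\qquad\text{for all }i\ge2\text{ and all }U .
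\end{equation}

Let $\widetilde\Delta$ and $\widetilde D$ be the corresponding complexes for $\widetilde G$. Only cliques with at least two vertices contribute to $D$. Hence $D(U)\cong\widetilde D(\widetilde U)$, where $\widetilde U$ is the preimage of $U$. If $\widetilde G$ is chordal, then (b) and \eqref{les}, applied to $\widetilde G$, give \eqref{vanish}.

Conversely, assume \eqref{vanish}. Let $U'\subset N(v)$ and $U=U'\cup\{v\}$. Since $\Delta_U$ is a cone, \eqref{les} with $i=2$ shows that $H_1(\Delta_{U'})=0$. The same then holds for all subsets of neighborhoods in $\widetilde G$. By \eqref{link}, adding a vertex to an induced subcomplex of $\widetilde\Delta$ therefore induces an injection on $H_1$. So $H_1(\widetilde\Delta_W)$ embeds in $H_1(\widetilde\Delta)$ for every vertex set $W$ of $\widetilde G$.

All neighborhoods in $\widetilde G$ are connected. So \eqref{les} for $\widetilde G$ shows that $H_1(\widetilde\Delta)$ is a quotient of $H_2(\widetilde D)\cong H_2(D)=0$. Hence every $H_1(\widetilde\Delta_W)$ vanishes, and $\widetilde G$ has no induced cycle of length four or more.
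\end{proof}

The triangles of $G$ are edge-disjoint exactly when $\widetilde G$ is a disjoint union of edges and triangles. This is the case treated in \cite{MNS}.

\begin{corollary}
For a graphic arrangement,
\[
G\text{ is chordal}\ \Longrightarrow\ R/\sqrt J\text{ is Cohen-Macaulay}\ \Longrightarrow\ R/\Jb\text{ is Cohen-Macaulay},
\]
and neither implication can be reversed.
\end{corollary}

\begin{proof}
If $G$ is chordal, then (b) and \eqref{les} give \eqref{vanish}. If $\widetilde G$ is chordal, then $H_i(\Delta_U)\cong H_i(\widetilde\Delta_{\widetilde U})=0$ for $i\ge2$, because the two complexes have the same chains in positive degrees. The $4$-cycle and the cone over it show that the implications are strict.
\end{proof}

By Stanley's theorem, $G$ is chordal if and only if its arrangement is free. With ``free'' in place of ``chordal,'' both implications fail for general arrangements \cite[Examples 4.1 and 4.5]{MNS}.

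\begin{remark}\label{AMremark}
By Hochster's formula, the condition in Theorem \ref{graphthm}(i) says that the edge ideal of the complement of $G$ has regularity at most three. Abe and Murai \cite{AM} express the projective dimension of the module $\Omega^1(\A)$ of logarithmic $1$-forms in terms of this regularity, and their theorem gives another route to (i). Indeed, dualizing the surjection $R^{n+1}\to J/(F)$ exhibits $\Hom_A(\Jb/(F),A)$ as a quotient of $\Omega^1(\A)$ by a free submodule. As in Corollary \ref{pd3}, it follows that $R/\Jb$ is Cohen-Macaulay if and only if $\pd\Omega^1(\A)\le1$.
\end{remark}

\section{Failure of Cohen-Macaulayness and Hartshorne-Rao modules}\label{rao}

Let $n=3$, and let $\overline C$ and $C^{red}$ be the curves defined by $\Jb$ and $\sqrt J$. Our exact sequences also compute their Hartshorne-Rao modules $M(C)=\bigoplus_tH^1(\mathcal I_C(t))$. We write $^\vee$ for the graded $k$-dual and $\m$ for the irrelevant ideal.

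\begin{theorem}\label{raothm}
For every arrangement of $d$ planes in $\PP^3$,
\[
M(\overline C)\cong(\ker\pi_T)(1-d)\qquad\text{and}\qquad M(C^{red})\cong(\ker\pi_P)^\vee(4-d).
\]
\end{theorem}

\begin{proof}
Let $Q$ be $T$ or $P$. By Lemma \ref{localize}, $\ker\pi_Q$ has finite length. The equation of $\Pi$ is a non-zerodivisor on each $Q(\A_Y)$, so $\ker\pi_Q=H^0_\m(Q)$. In Propositions \ref{seqT} and \ref{seqP} the middle terms have depth at least three and two, respectively. Hence $H^0_\m(Q)$ is isomorphic to $H^2_\m$ of the first term. Since $M(C)=H^2_\m(I_C/(F))$ for either curve, the first formula follows.

For the second, let $S$ be the surface $F=0$, and let $\mathcal I\subset\mathcal O_S$ be the ideal sheaf of $C^{red}$. The surface is Gorenstein with $\omega_S=\mathcal O_S(d-4)$, and $\mathcal I$ is locally maximal Cohen-Macaulay. Serre duality gives
\[
H^1(\mathcal I(t))^*\cong H^1\big(\mathcal Hom(\mathcal I,\mathcal O_S)(d-4-t)\big)\cong H^0_\m(P)_{d-4-t},
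\]
compatibly with multiplication by elements of $R$.
\end{proof}

In particular, $M(\overline C)$ vanishes in degrees below $d-1$, and its component of degree $d-1$ is dual to $K(\A)/\sum_YK(\A_Y)$. Likewise $M(C^{red})$ vanishes in degrees above $d-4$, and its component of degree $d-4$ is $Z(\A)/\sum_YZ(\A_Y)$. In Example \ref{grid} we obtain one-dimensional modules, in degree $8$ for the nine planes and in degree $4$ for the eight planes.

\section{Open questions}\label{open}

\begin{enumerate}
\item The lattice decides whether $R/\sqrt J$ is Cohen-Macaulay for graphic arrangements and for the arrangements of Theorem \ref{converse}, but not in general. Is there a description like Theorem \ref{graphthm}(ii) for subarrangements of the other Coxeter arrangements?

\item Under its hypothesis, \cite[Corollary 3.6]{MNS} also allows the exponent $b_X=m_X$. Proposition \ref{seqP} does not cover this value. What replaces $P_b$ when some exponents equal $m_X$ and others are less than $m_X-1$?

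\item Corollary \ref{necessary} tests the injectivity of $\pi_T$ and $\pi_P$ only in degree zero. For plane arrangements, can the degrees that must be tested be bounded in terms of the multiplicities $m_X$ and the maximal number of multiple lines on a plane?
\end{enumerate}

\end{document}
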